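\documentclass[letterpaper]{scrartcl}
\usepackage{mathtools,amssymb,amsthm,hyperref}
\usepackage[margin=.8in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Ent}{Ent}

\title{Logarithmic Fluctuations for Local Search Allocation in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
Local search allocation is a growth process in which balls are dropped on random vertices of a graph and roll downhill to a local minimum of the load. Its maximum load is understood when there are as many balls as vertices. For arbitrarily many balls on the $L\times L$ torus, the known bound on the gap between the largest and smallest loads is the diameter, of order $L$. We show that the true order is $\log L$. The upper bound holds for every number of balls and has an exponential tail. Once the mean load reaches $L$, the largest and smallest loads both differ from it by order $\log L$. We also show that the stationary mean square width has order $\log L$, as the Edwards--Wilkinson theory predicts.
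\end{abstract}

\tableofcontents

\section{Introduction}
Local search allocation was introduced by Bogdan, Sauerwald, Stauffer, and Sun \cite{BSSS13} as a model of load balancing on a network with $n$ vertices. Each ball is born at a uniformly random vertex. As long as some neighbor has a smaller load, the ball moves to such a neighbor, chosen uniformly. When it can no longer move, it settles and the next ball is born.

For $n$ balls, the maximum load has order $\log\log n$ on bounded-degree expanders and $(\log n/\log\log n)^{1/(d+1)}$ on $d$-dimensional grids \cite{BSSS13}. Bringmann, Sauerwald, Stauffer, and Sun \cite{BSSS16} extended this to transitive graphs of bounded degree and began the study of $m\geq n$ balls. On the two-dimensional torus, they bound the maximum load by $O(m/n+(\log n)^{1/3})$. For the excess over the mean $m/n$, they note that it is at most the diameter, which has order $\sqrt n$. To our knowledge, no better bound valid for all $m$ has appeared, and the order of the excess has remained open.

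The loads can also be read as the heights of a growing surface. The process is then random deposition with relaxation to a local minimum, a uniformly fed form of the growing sandpile of Evans and Rezakhanlou \cite{ER98}. Edwards and Wilkinson \cite{EW82} and Family \cite{Fam86} proposed that deposition with relaxation is described by the stochastic heat equation. Over a planar substrate of side $L$, this predicts a mean square width of order $\log L$. The stationary law of the lattice model is not explicit, however, and simulations of related rules have given conflicting exponents \cite{PL99}. Among other allocation schemes, a logarithmic gap is known for two-choice allocation on expanders \cite{PTW15} and for a linear averaging dynamics on the planar torus \cite{Kra26}.

In this paper, we prove that the gap and the mean square width of planar local search allocation both have order $\log L$.

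We study the time at which each site reaches each height, much as Jerison, Levine, and Sheffield \cite{JLS12} study early and late points of internal DLA. Our argument is also, like theirs, self-improving. These times are piecewise linear functions of independent exponential variables, and their derivatives solve a discrete heat equation made of successive averagings. A closely related diffusive description of the influence of one ball was used by Okechukwu \cite{Oke26} to prove lower bounds for two-choice rules.

The main difficulty is that this heat equation is not uniformly elliptic. A local minimum may drain a large basin, and the same mass is then averaged many times while the surface rises by one layer. The usual Cheeger argument loses that factor. We control large basins through the second moment of the volumes of level sets, a quantity familiar from the evolving sets of Morris and Peres \cite{MP05}. Together with the method of Nash \cite{Nas58}, this gives a decay estimate valid for every history of the surface. We then improve it to the diffusive rate by showing that large basins are rare.

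Sections \ref{background} and \ref{main} set up the model and state the theorem. Section \ref{spread} contains the deterministic estimates. Section \ref{first} bounds the gap by $O(\log^2L)$, and Section \ref{second} uses this to bound the moments of the basins uniformly in $L$. Section \ref{final} completes the proof.

\section{Background on local search allocation}\label{background}
Let $\TT=(\mathbb Z/L\mathbb Z)^2$ and $n=L^2$, and let $|x-y|\leq L$ be the graph distance. A \emph{surface} is a function $h:\TT\to\mathbb Z$ with $|h(x)-h(y)|\leq|x-y|$. Put $\gap(h)=\max h-\min h\leq L$. Adding a ball at a local minimum of a surface gives another surface.

\begin{definition}
A \emph{label} $\xi=(x,\omega)$ consists of a birthplace $x$ and an ordering of the four neighbors of every vertex. Let $\mu$ be counting measure in $x$ times the uniform probability measure in $\omega$. A ball with label $\xi$ starts at $x$ and repeatedly steps to the first strictly lower neighbor. It stops at $z_h(\xi)$ after $k_h(\xi)$ steps. The \emph{basin} of a local minimum $z$ is $G_h(z)=\{\xi:z_h(\xi)=z\}$, and its \emph{mass} is $r_h(z)=\mu(G_h(z))\geq1$.
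\end{definition}

Local search allocation starts from $h=0$ and uses independent labels of law $\mu/n$. Note that $k=h(x)-h(z)=|x-z|$. The labels in a basin $G$ with $k\leq i$ therefore have measure $O(1+i^2)$. If $G$ has mass $r$, it follows that
\begin{equation}\label{basin}
r\leq C(1+\gap(h)^2),\qquad r^{p/2}\leq \frac Cr\int_G(1+k^p)\,d\mu\quad(p=1,2).
\end{equation}
The next lemma is a form of the monotonicity found in \cite{BSSS13,BSSS16}.

\begin{lemma}\label{mono}
Let $h,h'$ be surfaces and $w=h-h'$. Suppose a label born at $x$ stops at $z$ in $h$ and at $z'$ in $h'$. Then $w(z)\leq w(x)\leq w(z')$, and $w(z)<w(z')$ if $z\neq z'$. In particular, giving both surfaces the same ball does not increase $\|w\|_\infty$. Also, adding a ball at $y$ can only enlarge the basin of a local minimum $z\neq y$.
\end{lemma}
\begin{proof}
The function $w$ is nonincreasing along the path in $h$ and nondecreasing along the path in $h'$. If $w(z)=w(z')$, every step of either path is downhill for both surfaces. The paths then agree, since they use the same orderings. For the last claim, take $w=-\one_y$.
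\end{proof}

Let balls arrive at the times of a Poisson process of rate $n$, and write $h_t$ for the surface. Modulo constants, this is a finite Markov chain in which the flat surface is accessible from every state. It converges to a unique stationary law $\pi$, which is also invariant under the addition of one ball.

The \emph{cell} $b=(x,j)$ in \emph{layer} $j\geq0$ is \emph{filled} at the time $T(b)$ when the height at $x$ passes from $j$ to $j+1$. While $x$ is a local minimum of height $j$, we say that the labels in its basin \emph{feed} $b$. Let $G_b$ be this basin just before $T(b)$, and put $r_b=\mu(G_b)$.

The \emph{capacity} $E_b$ is the $dt\,d\mu$-measure of the pairs $(t,\xi)$ such that $\xi$ feeds $b$ at time $t$. Each cell is filled at a rate equal to the mass feeding it. By the lack of memory of the exponential law, we may therefore construct the surface from independent mean-one exponentials $(E_b)$, filling each cell when it has been fed to capacity.

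\begin{definition}
A \emph{forward} (respectively, \emph{backward}) \emph{solution} is a family $v_t$ of functions on labels which evolves as $t$ increases (respectively, decreases) by the following rule. When $t$ passes $T(b)$, the function is replaced on $G_b$ by its mean $a_b$ over $G_b$. We call $a_b$ the \emph{value} of the cell $b$.
\end{definition}

Let $v^{b_0}$ be the backward solution started from $\one_{G_{b_0}}/r_{b_0}$ at time $T(b_0)$, extended by zero to later times. Write $a(b_0,b)\in[0,1]$ for its cell values, with $a(b_0,b_0)=1/r_{b_0}$.

\begin{lemma}\label{linear}
If $\xi$ feeds $b$ at time $t$, then $v_t^{b_0}(\xi)=a(b_0,b)$. The time $T(b_0)$ is a continuous, piecewise linear function of finitely many capacities, and
\[T(b_0)=\sum_ba(b_0,b)E_b,\qquad \frac{\partial T(b_0)}{\partial E_b}=a(b_0,b)\quad\text{almost everywhere}.\]
For fixed $b$, the numbers $a(\cdot,b)$ are the cell values of the forward solution started from $\one_{G_b}/r_b$ at time $T(b)$.
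\end{lemma}
\begin{proof}
By Lemma \ref{mono}, a label feeding $b$ continues to do so until $T(b)$. This gives the first claim. Integrating $\int v_t^{b_0}d\mu=1$ over $0<t<T(b_0)$ gives the formula for $T(b_0)$.

The coefficients depend only on the order in which cells are filled up to $b_0$. There are finitely many such orders, since the gap is at most $L$. If simultaneous fillings may be listed in any order, each order corresponds to a set of positive capacities given by non-strict linear inequalities. This proves continuity and the formula for the derivative. The last claim holds because averagings are self-adjoint.
\end{proof}

\section{Main result}\label{main}
Write $h^{(m)}$ for the loads after $m$ balls, and $\bar h$ for the mean of a surface $h$.

\begin{theorem}\label{thm}
There are absolute constants $c,C>0$ such that the following hold for large $L$.
\begin{enumerate}
\item[(a)] For all $m\geq0$ and $u\geq0$,
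\[\Pp\big(\gap(h^{(m)})>C\log L+u\big)\leq e^{-cu}.\]
\item[(b)] With probability tending to one as $L\to\infty$, uniformly in $m\geq Ln$,
\[\max h^{(m)}\geq\frac mn+c\log L\qquad\text{and}\qquad\min h^{(m)}\leq\frac mn-c\log L.\]
\item[(c)] The stationary width satisfies
\[c\log L\leq\E_\pi\Big[\frac1n\sum_x(h(x)-\bar h)^2\Big]\leq C\log L.\]
\end{enumerate}
\end{theorem}

\subsection{Overview of notation}
Throughout, $L$ is large. The constants $c,C$, and those implicit in $\lesssim$, are absolute and may change from line to line. Unmarked integrals and norms of functions on labels are taken with respect to $\mu$.

The \emph{mean load} at time $t$ is $\sigma(t)=\bar h_t$. The \emph{span} of a time interval $J$ is the increase of $\sigma$ over it. We write $b\in J$ if $T(b)\in J$. Given a solution, let $v$ be its state just before the averaging at $b$, and put
\[D_b(\psi)=\int_{G_b}\big(\psi(v)-\psi(a_b)\big),\qquad e_b(\varphi)=\int_{G_b}|\varphi(v)-\varphi(a_b)|.\]
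For convex $\psi$, the number $D_b(\psi)\geq0$ is the drop in $\int\psi(v)$ at this step.

\subsection{Required lemmas}
Put $\tau_j=n^{-1}\sum_x\sum_{i\leq j}E_{(x,i)}$. Both $\tau_j-\tau_{j-1}$ and the time $d_j$ during which $\sigma\in[j,j+1)$ are averages of $n$ independent exponentials. Each lies in $[1/2,2]$ except with probability $e^{-cn}$, and exceeds $u\geq2$ with probability at most $e^{-cnu}$.

\begin{lemma}\label{tau}
We have $\min_xT(x,j)\leq\tau_j\leq\max_xT(x,j)$.
\end{lemma}
\begin{proof}
The total amount fed by time $t$ is $nt$. Before the first of these times, only layers up to $j$ have been fed. At the last, all those layers are full.
\end{proof}

For a function $F$ of finitely many capacities, define
\[\Gamma(F)=\sum_b\min(1,E_b)\,(\partial F/\partial E_b)^2.\]

\begin{lemma}\label{conc}
Suppose $F$ is Lipschitz and $|\partial F/\partial E_b|\leq1$ for all $b$. Then $\E|F-\E F|^p\leq C_p\,\E\,\Gamma(F)^{p/2}$ for $p\geq2$. If $|\eta|\leq c$ and $\theta\geq C\eta^2$, then
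\[\log\E e^{\eta(F-\E F)}\leq C\eta^2\theta^{-1}\log\E e^{\theta\Gamma(F)}.\]
\end{lemma}
\begin{proof}
Write $E_b=Y_b-\log(1+Y_b)$, where $Y_b$ has density $ye^{-y}$ on $(0,\infty)$. Since $(dE_b/dY_b)^2\leq2\min(1,E_b)$, we have $|\nabla_YF|^2\leq2\Gamma$. This density is log-concave, so its products satisfy a Poincar\'e inequality with an absolute constant \cite{Bob99}. Applying it to powers of $|F-\E F|$ gives the moment bound.

For products of a measure with a Poincar\'e inequality, Bobkov and Ledoux \cite{BL97} proved that $\Ent(e^f)\leq C\,\E[|\nabla f|^2e^f]$ whenever all partial derivatives of $f$ are at most $c$ in absolute value. Following \cite{BG99}, we combine this with the entropy inequality:
\[\Ent(e^{\eta F})\leq C\eta^2\theta^{-1}\big(\Ent(e^{\eta F})+\E e^{\eta F}\log\E e^{\theta\Gamma}\big).\]
Absorb the first term on the right. The result bounds the derivative of $\eta^{-1}\log\E e^{\eta F}$, and we integrate from $\eta=0$.
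\end{proof}

We also use two martingale estimates. By Freedman's inequality \cite{Fre75}, a martingale from zero with increments bounded by $K$ and total conditional variance at most $V$ exceeds $u$ with probability at most $\exp(-u^2/(2V+2Ku))$. Next, if $X_i\in[0,K]$ are adapted and have conditional means $\bar X_i$ given the past, then
\begin{equation}\label{dom}
\Pp\Big(\sum\bar X_i>2\sum X_i+2Ku\Big)\leq e^{-u},
\end{equation}
because $\exp(\sum(\bar X_i/2-X_i)/K)$ is a supermartingale.

\section{Averaging spreads mass}\label{spread}
This section is deterministic, and applies to solutions in either direction of time.

\subsection{Isoperimetry on cells}
Regard the cells as the vertices of $\TT\times\mathbb Z_{\geq0}$. Let $\|\nabla F\|_1$ be the sum of $|F(b)-F(b')|$ over adjacent pairs. The \emph{itinerary} of a label is the sequence of cells it feeds.

\begin{lemma}\label{links}
For a function $F$ on cells, let $u(x,j)$ be the integral, over labels born at $x$, of the total variation of $F$ along the itinerary from $(x,j)$ to $(x,j+1)$. Then, for neighbors $x,y$,
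\[|F(x,j)-F(x,j+1)|\leq u(x,j),\qquad|F(x,j)-F(y,j)|\leq4u(x,j)+4u(y,j).\]
\end{lemma}
\begin{proof}
Every label born at $x$ feeds every cell above $x$. This gives the first bound. Suppose $(x,j)$ is filled before $(y,j)$. Just before $T(y,j)$, the site $y$ is a local minimum and $h(x)=j+1$. Hence the labels born at $x$ that rank $y$ first feed $(y,j)$ between $(x,j)$ and $(x,j+1)$. They have measure $1/4$.
\end{proof}

\begin{lemma}\label{iso}
Let $\varphi\geq0$, and suppose $\int\varphi(v_t)\leq I$ throughout a bounded interval $J$. Put $F(b)=\varphi(a_b)\one_{b\in J}$ and $B=\sum_{b\in J}e_b(\varphi)$.
\begin{enumerate}
\item[(a)] We have $\|\nabla F\|_1\lesssim B+I$.
\item[(b)] There is $c_1>0$ such that, if also $\mu\{\varphi(v_t)>0\}\leq V\leq c_1n$ throughout $J$, then
\[\sum F\lesssim\sqrt V(B+I),\qquad\sum F^{3/2}\lesssim\sqrt I(B+I).\]
\end{enumerate}
\end{lemma}
\begin{proof}
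(a) The integrated variation of $F$ along itineraries is at most a constant times the sum of $B$ and the values of $\int\varphi(v_t)$ at the two ends of $J$. Apply Lemma \ref{links}.

(b) A set of $N\leq L^3/8$ cells has at least $N^{2/3}/2$ boundary edges. Indeed, by the Loomis--Whitney inequality it meets at least $N^{2/3}$ coordinate lines in some direction, and it contains at most $N/L$ of these entirely.

Fix $\theta>0$. Let $U=\{F>\theta\}$ and $V_\theta=\min(V,I/\theta)$. We may assume $V_\theta\geq1$, since otherwise $U$ is empty. Let $B_\theta$ be the analogue of $B$ for $\one_{\varphi>\theta}$. Let $I_\theta\leq2V_\theta$ be the sum of $\mu\{\varphi(v_t)>\theta\}$ at the two ends of $J$. We claim that
\[|U|\lesssim\sqrt{V_\theta}\,(B_\theta+I_\theta).\]
Take a large constant $C'$, and choose $c_1$ so that $3C'(c_1n)^{3/2}\leq L^3/8$. If $|U|\leq C'V_\theta^{3/2}$, the proof of (a) gives $|U|^{2/3}\lesssim B_\theta+I_\theta$, and the claim follows. Otherwise, cut $J$ into intervals containing between $C'V_\theta^{3/2}$ and $3C'V_\theta^{3/2}$ cells of $U$. The same inequality on each interval shows that it contributes at least $V_\theta$ to $B_\theta$. This again gives the claim.

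Now integrate the claim against $d\theta$ and against $\sqrt\theta\,d\theta$, using $\int B_\theta\,d\theta=B$ and $\int I_\theta\,d\theta\leq2I$.
\end{proof}

For an integer $\rho\leq10L$, a \emph{$\rho$-block} is a product $\Lambda\times J$. Here $\Lambda\subset\TT$ is a rectangle with sides between $\min(\rho,L)$ and $2\min(\rho,L)$, and $J$ is an interval of consecutive balls with span in $[\rho,2\rho]$. Its cells are those above $\Lambda$ that are filled in $J$. If an interval has span at least $\rho$, its product with $\TT$ can be partitioned into $\rho$-blocks.

\begin{lemma}\label{block}
Suppose the gap is at most $M$ during a $\rho$-block $\Lambda\times J$, where $\rho\geq10M\geq10$. Let $\mathcal V$ be the total variation of $\varphi(v_t(\xi))$ over $J$, integrated over labels born in $\Lambda$. There is a number $\alpha$ such that
\[\sup_{t\in J}\int_{x\in\Lambda}|\varphi(v_t)-\alpha|\lesssim\mathcal V,\qquad\sum_{b\in\Lambda\times J}|\varphi(a_b)-\alpha|\lesssim\rho\,\mathcal V.\]
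\end{lemma}
\begin{proof}
Layer $j$ is filled while $j-M\leq\sigma\leq j+M+1$. So there are at least $c\rho$ values of $j$ for which layers $j$ and $j+1$ are both filled within $J$. By Lemma \ref{links}, in one of these layers the horizontal differences of $\varphi(a_b)$ over $\Lambda$ sum to $O(\mathcal V/\rho)$. The $\ell^1$ Poincar\'e inequality for a rectangle gives $\alpha$ with $\sum_{x\in\Lambda}|\varphi(a_{(x,j)})-\alpha|\lesssim\mathcal V$.

Compare all other values at $x$ with $\varphi(a_{(x,j)})$ by following the labels born at $x$. Both bounds follow, since each site has $O(\rho)$ cells in $J$.
\end{proof}

\subsection{Decay of solutions}
The next lemma is our tool for large basins. Its bound does not depend on how often they are averaged.

\begin{lemma}\label{heavy}
Let $\psi\geq0$ be convex. If $\int\psi(v_t)\leq I$ and $\mu\{\psi(v_t)>0\}\leq V$ throughout $J$, then for every $\kappa\geq1$,
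\[\sum_{b\in J:\ r_b>\kappa}e_b(\psi)\lesssim VI/\kappa+I.\]
\end{lemma}
\begin{proof}
Put $W=\psi(v)$ and $\Psi=\iint\min(W(\xi),W(\xi'))\,d\mu\,d\mu\in[0,VI]$. If $\psi(a_b)=0$, then $e_b=D_b$, and the step at $b$ decreases $\Psi$ by at most $2VD_b$.

Otherwise, perform the step in two stages. First replace $W$ on $G_b$ by its mean $\bar W$. By concavity, the pairs with just one label in $G_b$ contribute no less than before. The contribution of $G_b\times G_b$ grows by
\[\frac12\iint_{G_b\times G_b}|W(\xi)-W(\xi')|\geq\frac{r_b}2\int_{G_b}|W-\bar W|\geq\frac{r_b}2(e_b-D_b).\]
Then lower $\bar W$ to $\psi(a_b)$. This decreases $\Psi$ by at most $2VD_b$.

Since $e_b\geq D_b$ and $\sum D_b\leq I$, we obtain $\sum r_b(e_b-D_b)\leq6VI$, and the lemma follows.
\end{proof}

Put $C_0=2/c_1$, and let $\varpi_t(\xi)=\min(1,1/E_b)$ when $\xi$ feeds $b$ at time $t$.

\begin{lemma}\label{count}
Let $C_0/n\leq\lambda$. A solution with $0\leq v\leq1$ and $\int v=1$ has $O(\lambda^{-9/4})$ cells of value greater than $\lambda$. Consequently:
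\begin{enumerate}
\item[(a)] For any time interval $J$ of duration $S$, we have $\int_J\int\varpi_t\,(v_t^{b_0})^2\,d\mu\,dt\lesssim\lambda^{-1/4}+\lambda S$.
\item[(b)] The average of $a(b_0,b)$ over any $N\leq n^2$ cells $b_0$ is $O(N^{-4/9})$.
\end{enumerate}
\end{lemma}
\begin{proof}
After halving $\lambda$, it suffices to count values above $2\lambda$ when $V:=1/\lambda\in[1,c_1n]$, in a bounded time interval. Let
\[\chi(v)=\min\big((v/\lambda-1)_+,1\big)^2,\qquad\psi(v)=\chi(v)+2(v/\lambda-2)_+.\]
Then $\psi''=2\lambda^{-2}\one_{[\lambda,2\lambda]}$ and $\int\psi(v)\leq2V$. Taylor's formula gives $\int_{G_b}(\sqrt{\chi(v)}-\sqrt{\chi(a_b)})^2\leq D_b(\psi)$. Therefore
\[e_b(\chi)\leq2\sqrt{r_b\chi(a_b)D_b(\psi)}+D_b(\psi).\]
Use this when $r_b\leq\kappa$. For the other cells, apply Lemma \ref{heavy} to the convex functions $\psi$ and $\psi-\chi$. With $X=\sum\chi(a_b)$, Lemma \ref{iso}(b) yields
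\[X\lesssim\sqrt V\big(\sqrt{\kappa XV}+V^2/\kappa+V\big).\]
The choice $\kappa=V^{1/4}$ gives $X\lesssim V^{9/4}$.

For (a), the cells of value above $\lambda$ contribute at most $\sum_{a_b>\lambda}a_b^2\lesssim\lambda^{-1/4}$. The rest contribute at most $\lambda S$. For (b), apply the count to the forward solution of Lemma \ref{linear}. The average is $O(\lambda+\lambda^{-5/4}/N)$, and we take $\lambda=C_0N^{-4/9}$.
\end{proof}

\begin{lemma}\label{halve}
Let $y$ be a solution with $\int y=0$ and $\|y\|_1\leq2$. Suppose that, on an interval of span $s$, the gap is at most an integer $M\in[1,L]$ and $g/2\leq\|y\|_2^2\leq g$. Put
\[\ell=\min\big(L,\max(M,\lceil g^{-1/2}\rceil)\big).\]
Let $10M\leq\rho\leq10\ell$ and $K,\kappa\geq1$. Suppose that $\sum r_b\one_{r_b\leq\kappa}\lesssim K\rho^3$ in every $\rho$-block of the interval. Then
\[s\lesssim\ell^2\big(K+\kappa\rho/\ell+\ell/\kappa\big).\]
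The last term may be omitted if all $r_b\leq\kappa$. Without any assumption on blocks, $s\lesssim\ell^{5/2}$.
\end{lemma}
\begin{proof}
We may assume $s\geq10\ell$. We may also assume $K\leq\kappa$, since a block has $O(\rho^3)$ cells. Put $\lambda=g/16$ if $10\ell<L$, and $\lambda=0$ otherwise. Let
\[\varphi(y)=\operatorname{sgn}(y)(|y|-\lambda)_+^2,\qquad B=\sum e_b(\varphi).\]
In both cases, $g/4\leq\int|\varphi(y)|\leq g$, and $\varphi(y)$ has support of measure $O(\ell^2)$.

First apply Lemma \ref{block} to $10\ell$-blocks. If $10\ell<L$, the support has measure at most $32/g$, so $\varphi(y)$ vanishes on at least half of the labels born in each rectangle. If $10\ell\geq L$, the rectangle is $\TT$, and
\[\int\big|\,y|y|-\beta|\beta|\,\big|\geq\tfrac12\int(y-\beta)^2\geq g/4\qquad\text{for all }\beta\in\mathbb R.\]
In either case, each interval of span $10\ell$ contributes at least $cg$ to $B$. Thus $B\gtrsim gs/\ell$.

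Next partition into $\rho$-blocks. The constant $\alpha$ of a block satisfies $|\alpha|\rho^2\lesssim\int_{x\in\Lambda}|\varphi(y_t)|+\mathcal V$, with $t$ the start of the block. The variations $\mathcal V$ sum to $B$. Hence
\[\sum_{r_b\leq\kappa}r_b|\varphi(a_b)|\lesssim\sum_{\text{blocks}}\big(K\rho^3|\alpha|+\kappa\rho\mathcal V\big)\lesssim Kgs+\kappa\rho B.\]
With $D_b=D_b(y^2)$, we have $e_b(\varphi)\leq2\sqrt{r_b|\varphi(a_b)|D_b}+D_b$ and $\sum D_b\leq g$. Use Cauchy--Schwarz for $r_b\leq\kappa$. For $r_b>\kappa$, apply Lemma \ref{heavy} to the positive and negative parts of $\varphi$. This gives
\[B\lesssim\sqrt{g(Kgs+\kappa\rho B)}+g+g\ell^2/\kappa.\]
It follows that $s/\ell\lesssim B/g\lesssim\sqrt{Ks}+\kappa\rho+\ell^2/\kappa$, which implies the stated bound. For the last claim, take $\rho=10M$ and $K=\kappa=\sqrt\ell$.
\end{proof}

\section{A small gap implies small influences}\label{first}
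We now verify the block hypothesis of Lemma \ref{halve}. This bounds $\Gamma$ in terms of the gap. Concentration then bounds the gap in terms of $\Gamma$.

\subsection{The masses of basins}
Put $q_b=\int_{G_b}(1+k^2)\geq r_b$, with $k$ evaluated just before $T(b)$. Let $C_1$ be a large constant.

\begin{definition}
An interval is \emph{$M$-good} if the gap is at most $M$ throughout it, and each of its $\rho$-blocks with $10M\leq\rho\leq10L$ satisfies
\begin{align}
\sum\sqrt{r_b}&\leq C_1\rho^2(\rho+M^2),\tag{G1}\\
\sum r_b&\leq C_1\rho^3(M^{14/15}+M^3/\rho)&&\text{if }M^3\leq L\text{ and }10M^2\leq\rho\leq10M^{31/15}.\tag{G2}
\end{align}
It is \emph{$M$-very good} if these blocks also satisfy
\begin{equation}
\sum q_b\leq C_1\rho^3\qquad\text{if }\rho=10M^{20}.\tag{G3}
\end{equation}
\end{definition}

We prove (G2) and (G3) by comparing the surface with a better understood copy.

\begin{lemma}\label{compare}
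Let $M\leq M_1\leq\rho$, and let $\Lambda$ be the rectangle of a $\rho$-block. Suppose $h$ and $h'$ receive the same balls over an interval of span at most $2\rho$. Suppose $\gap(h)\leq M$ throughout, and $w=h-h'$ initially satisfies $|w|\leq M_1$. For each ball, put $Y=(w(z')-w(z)-1)_+$, in the notation of Lemma \ref{mono}. Then
\[h'(x)-h'(z)\geq k_h-1-Y,\qquad\sum_{z\in\Lambda}Y\lesssim M_1^2\rho^2,\]
where the sum is over the balls that stop in $\Lambda$ for $h$.
\end{lemma}
\begin{proof}
The first bound follows from $w(x)-w(z)\leq w(z')-w(z)$.

For the second, let $f(x)=e^{-|x-x_0|/\rho}$ with $x_0\in\Lambda$. Lemma \ref{mono} gives $|w|\leq M_1$ throughout, so $|z-z'|\leq4M_1$. A ball with $z\neq z'$ changes $\sum fw^2$ by
\[f(z)(2w(z)+1)-f(z')(2w(z')-1)\leq f(z)\big(-2Y+CM_1^2/\rho\big).\]
Initially $\sum fw^2\lesssim M_1^2\rho^2$. Each site receives $O(\rho)$ balls, so the sum of $f(z)$ over all balls is $O(\rho^3)$. Summing the display proves the lemma.
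\end{proof}

\begin{lemma}\label{young}
Let $\log L\leq M\leq L^{1/3}$. Except with probability $L^Ce^{-M}$, the process started from a flat surface has gap $O(M^{14/15})$ as long as $\sigma\leq S:=20M^{31/15}$.
\end{lemma}
\begin{proof}
Let $R=\lceil M^{14/15}\rceil$. Let $F=F_{x,j}$ be the average of $T$ over the cells in $(x+[0,R)^2)\times[j,j+R)$. By Lemmas \ref{linear} and \ref{count}(b),
\[\sum_bE_b(\partial F/\partial E_b)^2\lesssim R^{-4/3}F.\]
Write each capacity as half the sum of the squares of two standard Gaussians. Then $\sqrt F$ is Lipschitz in these Gaussians, with constant $O(R^{-2/3})$. Its mean does not depend on $x$. By Gaussian concentration, except with probability $L^Ce^{-M}$, the oscillation of $\sqrt{F_{x,j}}$ in $x$ is $O(R^{-2/3}\sqrt M)$ for every $j\leq2S$. We may also assume that the increments of $\tau_j$ lie in $[1/2,2]$ for $j\leq3S$.

Since surfaces are $1$-Lipschitz,
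\[T(x,j-2R)\leq F_{x,j}\leq T(x,j+3R),\]
where $T$ and $\tau$ are zero on negative layers. Lemma \ref{tau} gives $\min_xF_{x,j}\leq\tau_{j+3R}\lesssim S$ and $\max_xF_{x,j}\geq\tau_{j-2R}$. The oscillation of $F_{x,j}$ in $x$ is thus $O(R^{-2/3}\sqrt{MS})=O(M^{41/45})=O(R)$. It follows that $|T(x,j)-\tau_j|\lesssim R$ for $j\leq2S-2R$. So, while a cell of a layer $i\leq S$ is unfilled, no cell of layer $i+CR$ is filled.
\end{proof}

\begin{lemma}\label{good}
Let $\log L\leq M\leq L$, and fix an interval of mean loads of length at most $L^5$. The probability that the gap is at most $M$ throughout it, but that it is not $M$-good, is at most $L^Ce^{-M}$.
\end{lemma}
\begin{proof}
There are at most $L^C$ blocks, so fix one. Stop all sums if the gap exceeds $M$. Given the past and the cell $b$ that a ball fills, its label is uniform on $G_b$. By \eqref{dom}, for $p=1,2,4$ and except with probability $3e^{-M}$,
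\begin{equation}\label{transfer}
\sum_b\frac1{r_b}\int_{G_b}k^p\leq2\sum k^p+2M^{p+1}.
\end{equation}
The sum on the right is over the balls that fill the cells of the block. By \eqref{basin}, it remains to bound this sum for $p=1,2$.

Let $y=h-\sigma$, so $|y|\leq M$. Let $f(x)=e^{-|x-x_0|/(C'\rho)}$, with $x_0\in\Lambda$ and $C'$ large. Since $y(z)=y(x)-k$ and $|x-z|=k$,
\[f(z)y(z)\leq f(x)y(x)-\tfrac12f(z)k.\]
One ball therefore changes $\sum fy^2$ by at most
\[-f(z)k+f(z)+n^{-2}\sum f+2\Big(f(x)y(x)-n^{-1}\sum fy\Big).\]
The last terms are martingale differences of size $O(M)$, with total conditional variance $O(M^2\rho^3)$. By Freedman's inequality, their sum is $O(\rho^3)$ except with probability $e^{-M}$. The two middle terms sum to $O(\rho^3)$, and initially $\sum fy^2\lesssim M^2\rho^2$. Hence $\sum k\lesssim\rho^2(\rho+M^2)$, which gives (G1).

For (G2), start a flat copy $h'$ at height $\min h$ at the beginning of the block. Outside the exceptional event of Lemma \ref{young}, Lemma \ref{compare} with $M_1=M$ gives $k\leq Y+CM^{14/15}$. Therefore
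\[\sum k^2\lesssim M\sum Y+M^{14/15}\sum k\lesssim M^3\rho^2+M^{14/15}\rho^3.\qedhere\]
\end{proof}

\subsection{First estimate}
Let $W_j$ be the interval on which $j-L^4\leq\sigma\leq j+3L$. Let $Z_j$ be the least integer $M\in[\log L,L]$ such that $W_j$ is $M'$-good for every integer $M'\in[M,L)$. Define $Z_j'$ in the same way with ``very good.'' Finally, put
\[H_j=\max\Big(1,\ \max_{0\leq i\leq j+3L}\frac{d_i}{1+|i-j|/L^4}\Big).\]
Then $\Pp(H_j>u)\leq L^Ce^{-cnu}$ for $u\geq2$.

\begin{lemma}\label{gamma}
Let $\Delta=T(y,j-i)-T(x,j)$, where $0\leq i\leq\min(j,L)$. Then
\[\Gamma(\Delta)\lesssim H_j\max(Z_j,i)\log L,\qquad\Gamma(\Delta)\lesssim H_j\max(Z_j',i).\]
\end{lemma}
\begin{proof}
Let $M$ be the relevant maximum, and put $v=v^{(y,j-i)}-v^{(x,j)}$. By Lemma \ref{linear},
\[\Gamma(\Delta)=\iint\varpi_tv_t^2\,d\mu\,dt.\]
The two cells are filled within a span $O(M)$ of each other. Before both, $v$ is a backward solution of mean zero with $\|v\|_1\leq2$. Divide its evolution into \emph{phases} on which $g/2<\|v\|_2^2\leq g$, with $g$ a power of two.

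Lemma \ref{halve}, applied with the gap bound $L$, shows that every phase has span $O(L^{5/2})$. So $\|v\|_2^2$ decays exponentially on that scale, and the times before $W_j$ contribute $O(H_j)$. Within $W_j$, we use the gap bound $M$ and define $\ell$ as in Lemma \ref{halve}.

Put $\ell_0=\min(M^2,L)$. The initial span $O(M)$ and the phases with $g\geq\ell_0^{-2}$ have total span $O(M^3+\ell_0^{5/2})$. By Lemma \ref{count}(a) with $\lambda=C_0\ell_0^{-2}$, they contribute
\[O\big(H_j(\ell_0^{1/2}+M^3\ell_0^{-2})\big)=O(H_jM).\]

Each remaining phase has $\ell\geq\ell_0$ and $g\ell^2\lesssim1$. If its span is $O(K\ell^2)$, it contributes $O(H_jKg\ell^2)$. The numbers $g\ell^2$ have a bounded sum over the phases with $\ell=L$. It therefore suffices to sum admissible values of $K$ over the dyadic scales $\ell\in[\ell_0,L]$. If $M^2\geq L$, take $K=\sqrt L\leq M$. Otherwise, apply Lemma \ref{halve} as follows, rounding $\rho$ down.
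\begin{itemize}
\item For $M^2\leq\ell\leq M^3$, take $K=M^{4/7}\ell^{1/7}$, $\rho=10K^2$, and $\kappa=\ell/K$. By (G1),
\[\sum r_b\one_{r_b\leq\kappa}\lesssim\sqrt\kappa\,\rho^2M^2\lesssim K\rho^3.\]
The terms $\kappa\rho/\ell$ and $\ell/\kappa$ are also $O(K)$. These values of $K$ sum to $O(M)$.
\item For $\ell>M^3$, let $\theta=\min((\ell/M^3)^{1/2},M^{1/15})$. Take $K=M/\theta$, $\rho=10M^2\theta$, and $\kappa=CM^2$. All $r_b\leq\kappa$ by \eqref{basin}. The block hypothesis follows from (G2), and $\kappa\rho/\ell\lesssim K$. These values of $K$ sum to $O(M)$ over $\ell\leq M^{22}$, and to $O(M\log L)$ over all $\ell$.
\item If $W_j$ is $M$-very good and $\ell>M^{22}$, use (G3) instead, with $K=1$, $\rho=10M^{20}$, and $\kappa=CM^2$. These values sum to $O(\log L)=O(M)$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{boot}
Let $Q\geq1$, and let $X_j\in[0,L]$ be random variables. Suppose that $\Gamma(T(y,j)-T(x,j))\leq QH_jX_j$ for all $x,y,j$. Suppose also that, for integers $u\geq\log L$,
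\[\Pp(X_j>u)\leq\Pp(\gap>u\text{ somewhere in }W_j)+L^Ce^{-u}.\]
Then $\Pp(\gap(h^{(m)})>u)$ and $\Pp(X_j>u)$ are at most $L^Ce^{-cu/Q}$ for all $m,j,u$.
\end{lemma}
\begin{proof}
Let $\theta=c/Q$ with $c$ small, and put $\beta=\sup_j\log\E e^{\theta X_j}\leq\theta L$. A difference $\Delta$ within one layer has mean zero, by translation invariance. The tail of $H_j$ gives $\E e^{\theta\Gamma(\Delta)/2Q}\leq e^\beta+1$. So Lemma \ref{conc} yields
\[\log\E e^{8\theta\Delta}\leq C\theta Q(\beta+1)\leq(\beta+1)/2.\]

Suppose $\gap(h^{(m)})>u$, with $u\leq L$ an integer. Put $j=\min h^{(m)}\in[m/n-L,m/n]$. Then $T(x,j+u)<T(y,j)$ for some $x,y$. Except with probability $L^Ce^{-cn}$, we have $\tau_{j+u}-\tau_j\geq u/2$. Lemma \ref{tau} then gives a pair in layer $j$ or $j+u$ with $\Delta\geq u/4$. Thus
\[\Pp(\gap(h^{(m)})>u)\leq L^Ce^{(\beta+1)/2-2\theta u}.\]
A union bound over $W_j$ gives the same estimate for $\Pp(X_j>u)$. Summing against $e^{\theta u}$, we find $e^\beta\leq L^Ce^{(\beta+1)/2}$. Hence $\beta\lesssim\log L$, and the lemma follows.
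\end{proof}

By Lemmas \ref{good} and \ref{gamma}, we may take $X_j=Z_j$ and $Q=C\log L$. We obtain
\begin{equation}\label{firstest}
\Pp_\pi(\gap>u)+\Pp(Z_j>u)\leq L^Ce^{-cu/\log L}.
\end{equation}

\section{Small influences imply short descents}\label{second}
To remove the logarithm from the exponent in \eqref{firstest}, we need (G3). This requires a moment bound that is uniform in $L$. Define
\[\Theta(x)=\max\{|x-y|:h(x)-h(y)\geq|x-y|-1\},\qquad A=\E_\pi\Big[\frac1n\sum_zr_h(z)^2\Big]\in[1,n],\]
where $z$ ranges over local minima. A ball born at $x$ has $k\leq\Theta(x)$. So \eqref{basin} gives
\begin{equation}\label{Atheta}
A\lesssim1+\E_\pi\Theta(0)^2.
\end{equation}
We will bound $\Theta$ in terms of $A$ and then use \eqref{Atheta}.

\subsection{The influence of the distant past}
For a time $s$, a label $\xi$, and $S\geq1$, define a function on cells by
\[F_{s,\xi}(b)=v_s^b(\xi)^2\,\one_{T(b)>s+S}.\]

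\begin{lemma}\label{past}
Let $1\leq S\leq L^3$, and let $\xi$ be an independent label of law $\mu/n$. For all sufficiently large $s$, depending on $L$,
\[\E\|\nabla F_{s,\xi}\|_1\lesssim A(S^{-5/14}+L^{-1/2}).\]
For every $s$, the conditional expectation given the past at time $s$ is bounded by a constant depending only on $L$.
\end{lemma}
\begin{proof}
\emph{Step 1.} Let $v$ be the forward solution started at time $s$ from the normalized indicator of the basin of $\xi$. By Lemma \ref{linear}, its cell values are $a_b=v_s^b(\xi)$. From now on, measure time from $s$. Let $\mathcal F_t$ be generated by $\xi$ and the past.

Let $\bar v_t$ be obtained by averaging $v_t$ over each basin at time $t$. Basins only grow until their cells are filled. So restarting the solution from $\bar v_t$ changes neither the later cell values nor the later functions $\bar v_u$. In particular, $\int\psi(\bar v_t)$ is nonincreasing for convex $\psi$. Since cells are filled at rates equal to their masses, for $J=(t,2t]$ we have
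\begin{equation}\label{comp}
\E\Big[\sum_{b\in J}\varphi(a_b)\,\Big|\,\mathcal F_t\Big]=\E\Big[\int_J\int\varphi(\bar v_u)\,d\mu\,du\,\Big|\,\mathcal F_t\Big].
\end{equation}
Averaging $a_b$ over $\xi$ gives $1/n$. As the surface converges in law to $\pi$, for large $s$ we also have
\begin{equation}\label{meanr}
\E\sum_{b\in J}r_ba_b=\frac1n\E\sum_{b\in J}r_b\leq2At.
\end{equation}

\emph{Step 2.} Put $\gamma(t)=\int\bar v_t^3\leq1$. We claim that, for $t\geq1$,
\begin{equation}\label{cubic}
\E\gamma(t)\lesssim At^{-12/7}+n^{-2}.
\end{equation}
Restart from $\bar v_t$, and write $\gamma=\gamma(t)$. Let $\lambda=\max(\sqrt\gamma/8,C_0/n)$ and $\varphi(v)=(v-\lambda)_+^2$. During $J$, the support of $\varphi(v)$ has measure at most $1/\lambda$, and $\int\varphi(v)\leq\int v^2\leq\sqrt\gamma$. By Cauchy--Schwarz,
\begin{equation}\label{cs}
e_b(\varphi)\leq e_b(v^2)\leq\sqrt{2r_ba_bD_b(v^3)}.
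\end{equation}
Let $\kappa=t^{2/7}$ and $U=t^{-1}\E[\sum_{b\in J}r_ba_b\one_{r_b\leq\kappa}\mid\mathcal F_t]$. Then $U\leq\kappa$ by \eqref{comp}, and $\E U\leq2A$ by \eqref{meanr}. Use \eqref{cs} for $r_b\leq\kappa$ and Lemma \ref{heavy} for $r_b>\kappa$. Lemma \ref{iso}(b) gives
\[\E\Big[\sum_{b\in J}(a_b-\lambda)_+^3\,\Big|\,\mathcal F_t\Big]\lesssim\gamma^{1/4}\big(\sqrt{Ut\gamma}+\kappa^{-1}+\sqrt\gamma\big).\]
Since $v^3\leq8(v-\lambda)_+^3+4\lambda^2v$, equation \eqref{comp} bounds the left side below by $\frac t8(\E[\gamma(2t)\mid\mathcal F_t]-4\lambda^2)$. Young's inequality now yields
\[\E[\gamma(2t)\mid\mathcal F_t]\leq\gamma/8+C\big(U^2t^{-2}+(\kappa t)^{-4/3}+t^{-4}+n^{-2}\big).\]
Thus $\E\gamma(2t)\leq\E\gamma(t)/8+C(At^{-12/7}+n^{-2})$, and \eqref{cubic} follows by iteration.

\emph{Step 3.} Split $F_{s,\xi}$ over the intervals $(t,2t]$ with $t=S,2S,4S,\ldots$ and $t\leq L^3$, leaving one final unbounded interval. On each bounded interval, restart from $\bar v_t$. By Lemma \ref{iso}(a), \eqref{meanr}, and \eqref{cs}, this piece contributes $O(\sqrt{At\,\E\gamma(t)})$. By \eqref{cubic}, these contributions sum to $O(AS^{-5/14}+AL^{-1/2})$.

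For the final piece, use the original solution. Lemma \ref{halve} with $M=L$, applied to $v-1/n$, gives $\E\|v_t-1/n\|_2^2\lesssim\exp(-ctL^{-5/2})$. The total drop of $\int v^3$ after time $t$ is at most $3\|v_t-1/n\|_2^2$. Sum \eqref{cs} over dyadic intervals, and add the endpoint term $\int v^2$. By Lemma \ref{links}, this piece contributes $O(A/n)$.

For the last assertion, repeat this argument with \eqref{meanr} replaced by $r_b\leq n$ and \eqref{comp}.
\end{proof}

We need two facts to pass from filling times to the stationary surface. Fix $y$ and $i\geq0$, and put $\Delta_j=T(y,j-i)-T(0,j)$. First,
\begin{equation}\label{drift}
\E\Delta_j\longrightarrow-i\qquad(j\to\infty).
\end{equation}
Indeed, the surfaces at the times $T(0,j)$, modulo constants, form a finite Markov chain. The state $\one_0$ is accessible from every state, and from itself in one step. So $\E[T(0,j+1)-T(0,j)]$ converges. The limit is $1$, since $\E T(0,j)=j+O(L)$. Translation invariance gives \eqref{drift}.

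Second, $(h_t(0)-h_t(y)-i)_+$ counts the layers $j$ with $T(0,j)\leq t<T(y,j-i)$. Integrating in time gives
\begin{equation}\label{layers}
\E_\pi\big(h(0)-h(y)-i\big)_+=\lim_{N\to\infty}\frac1N\sum_{j=i}^N\E(\Delta_j)_+.
\end{equation}

\begin{lemma}\label{theta}
We have $\Pp_\pi(\Theta(0)\geq R)\lesssim R^{-9/2}$. In particular, $\E_\pi\Theta(0)^4\lesssim1$.
\end{lemma}
\begin{proof}
It suffices to prove the bound $O(AR^{-9/2})$. Then \eqref{Atheta} gives $A\lesssim A^{4/9}$, so $A\lesssim1$. By \eqref{firstest}, we may assume that $R$ is an integer with $8\leq R\leq L^{1/5}$.

Fix $y$ with $|y|\leq2R$, and take $i=\lfloor R/4\rfloor$. Write $\Gamma_j=\Gamma(\Delta_j)$, and $\langle X_j\rangle=\limsup_NN^{-1}\sum_{j=i}^N\E X_j$. Let $1\leq S\leq L^{5/4}$. Separate from each of the two backward solutions its first $S$ units of time. Apply Lemma \ref{count}(a) to these parts, with $\lambda=S^{-4/5}$. For the remaining parts, use $(a-a')^2\leq|a^2-a'^2|$. This gives
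\[\Gamma_j\lesssim S^{1/5}+X_j,\qquad X_j=\int_0^\infty\!\!\int|F_{s,\xi}(y,j-i)-F_{s,\xi}(0,j)|\,d\mu(\xi)\,ds.\]
Average over translations of the pair of cells, and join the two by a path of length $O(R)$. With $\xi$ as in Lemma \ref{past},
\[\sum_{j=i}^N\E X_j\lesssim R\int_0^\infty\E\Big[\|\nabla F_{s,\xi}\|_1\,\one_{\sigma(s)\leq N+L}\Big]\,ds.\]
By the last assertion of that lemma, the times $s>2N$ and any fixed initial interval contribute $o(N)$. Hence $\langle X_j\rangle\lesssim AR(S^{-5/14}+L^{-1/2})$.

For $C\leq Q\leq L^{1/4}$, take $S=(cQ)^5$. Markov's inequality gives
\[\langle\one_{\Gamma_j>Q}\rangle\lesssim AR\,Q^{-39/14}.\]
By Lemma \ref{gamma} and \eqref{firstest}, the event $\Gamma_j>L^{1/4}$ contributes $O(1)$ to $\E\Gamma_j^{11/4}$. Since $11/4<39/14$, Lemma \ref{conc} gives $\langle|\Delta_j-\E\Delta_j|^{11/2}\rangle\lesssim AR$. Now \eqref{drift} and \eqref{layers} imply
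\[\E_\pi\big(h(0)-h(y)-i\big)_+\lesssim AR^{-7/2},\qquad\text{so}\qquad\Pp_\pi\big(h(0)-h(y)\geq R/2\big)\lesssim AR^{-9/2}.\]

If $\Theta(0)\geq R$, then by the Lipschitz property some $y'$ with $|y'|=R$ has $h(0)-h(y')\geq R-1$. Every $y$ within distance $R/4$ of $y'$ then has $h(0)-h(y)\geq R/2$. A fixed set of $O(1)$ points $y$ covers all choices of $y'$, and a union bound finishes the proof.
\end{proof}

\subsection{Second estimate}

\begin{lemma}\label{verygood}
Lemma \ref{good} holds with ``very good'' in place of ``good.''
\end{lemma}
\begin{proof}
Fix a block with $\rho=10M^{20}$. By \eqref{basin} and Jensen's inequality, $q_b\lesssim r_b^{-1}\int_{G_b}(1+k^4)$. By \eqref{transfer}, it suffices to show that $\sum k^4\lesssim\rho^3$ for the balls that fill the block.

Divide its interval into $M^{10}$ windows, each of span $O(M^{10})$. At the start of each window, take an independent sample $h'$ from $\pi$, align its minimum with that of $h$, and give it the same balls as $h$. By \eqref{firstest}, all these samples have gap at most $M^3$, except with probability $L^Ce^{-M}$.

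Apply Lemma \ref{compare} in each window with $M_1=M^3$. If $Y=0$, then $k\leq\Theta'(x)$, where $\Theta'$ is computed in $h'$. Therefore
\[k^4\leq M^4Y+\min(\Theta'(x),M)^4.\]
The first terms sum to $O(M^4\cdot M^{10}\cdot M^6\rho^2)=O(\rho^3)$.

Let $X_i$ be the sum of the second terms over all balls of the $i$th window born within distance $M$ of $\Lambda$. The $X_i$ are independent, since each depends only on its own sample and its own balls. By stationarity and Lemma \ref{theta}, $\E X_i\lesssim\rho^2M^{10}$. When $\gap(h)\leq M$, these balls stop within $2M$ of $\Lambda$, so $X_i\leq C\rho^2M^{14}$. Truncate each $X_i$ at this level. By Hoeffding's inequality, the truncated sum is $O(\rho^3)$ except with probability $e^{-cM^2}$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{final}

\subsection{The upper bounds}
By Lemmas \ref{gamma} and \ref{verygood}, Lemma \ref{boot} applies with $X_j=Z'_j$ and $Q=C$. Hence
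\begin{equation}\label{secondest}
\Pp(\gap(h^{(m)})>u)+\Pp(Z_j'>u)\leq L^Ce^{-cu}.
\end{equation}
This proves (a).

Lemmas \ref{conc} and \ref{gamma} now give, for $\Delta=T(y,j-i)-T(x,j)$ and $i\leq L$,
\begin{equation}\label{sixth}
\E|\Delta-\E\Delta|^6\lesssim(\log L+i)^3.
\end{equation}
By \eqref{drift} and \eqref{layers}, $\E_\pi(h(0)-h(y)-i)_+$ is $O(\sqrt{\log L})$ for $i\leq\sqrt{\log L}$, and $O((\log L+i)^3i^{-5})$ for larger $i$. Summing over $i$ gives $\E_\pi(h(0)-h(y))^2\lesssim\log L$. The width in (c) is half the average of this quantity over $y$, so its upper bound follows.

\subsection{The lower bounds}
Fix $j\geq L/2$ and a cell $b_0=(x_0,j)$. For $b=(x,i)$, define
\[f_b=\frac{\one\{|x-x_0|\leq L^{1/3},\ |i-j|\leq L^{2/3}\}}{1+|x-x_0|^2+|i-j|}.\]
Then $\sum f_b^2\lesssim\log L$ and $\sum f_b\lesssim L^{2/3}\log L$. We will perturb the capacities in the direction $f$.

Let $\mathcal G$ be the event that $W_j$ is $M$-very good for $M=\lceil C\log L\rceil$, and that $d_i\in[1/2,2]$ throughout $W_j$. This event is determined by the capacities. By \eqref{secondest}, we can choose $C$ so that $\Pp(\mathcal G^c)\leq L^{-2}$.

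\begin{lemma}\label{local}
On $\mathcal G$, we have $\sum_bE_bf_b\,a(b_0,b)\gtrsim\log L$.
\end{lemma}
\begin{proof}
We adapt Nash's moment bound \cite{Nas58} to $v=v^{b_0}$. Call the span from a time to $T(b_0)$ its \emph{lag}. Let $D_b=D_b(v\log v)$. Then $D_b\geq\int_{G_b}(\sqrt v-\sqrt{a_b})^2$ and $\sum D_b\leq\log n$. Since $|v-a|\leq2\sqrt a\,|\sqrt v-\sqrt a|+(\sqrt v-\sqrt a)^2$,
\begin{equation}\label{move}
\int_{G_b}(1+k)|v-a_b|\lesssim\sqrt{a_bq_bD_b}+MD_b.
\end{equation}

For $L^{1/4}\leq s\leq L^{1/2}$, let $Y=\sum a_bq_b$ and $B=\sum\int_{G_b}|v-a_b|$, both summed over cells of lag at most $s$. Apply Lemma \ref{block} with $\varphi(v)=v$ and $\rho=10M^{20}$. Using (G3) and $q_b\lesssim M^4$, we get $Y\lesssim s+M^4\rho B$. By \eqref{move}, $B\lesssim\sqrt{Y\log n}+M\log n$. Thus $Y\lesssim s$.

Let $X=\int|x-x_0|\,v\,d\mu$, where $x$ is the birthplace of the label. Initially $X\leq M$. The averaging at $b$ changes $X$ by at most $\int_{G_b}k|v-a_b|$. Put $s_i=2^iL^{1/4}$ for $0\leq i\leq\frac14\log_2L$, and $s_{-1}=0$. Let $\delta_i$ be the sum of $D_b$ over lags in $(s_{i-1},s_i]$, and let $X_i$ be the maximum of $X$ up to lag $s_i$. By \eqref{move},
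\[X_i\lesssim M\log n+\sum_{l\leq i}\sqrt{s_l\delta_l},\qquad\text{and so}\qquad\sum_i\frac{X_i}{\sqrt{s_i}}\lesssim1+\sum_l\sqrt{\delta_l}\lesssim\log L.\]

Hence $X_i\leq C\sqrt{s_i}$ for at least half of the indices $i$. For each of these and every lag in $(s_{i-1},s_i]$, half of the mass of $v$ lies on labels born within $2C\sqrt{s_i}$ of $x_0$. Those labels feed cells with $f_b\gtrsim1/s_i$. This range of lags lasts a time at least $cs_i$. By Lemma \ref{linear} and the definition of $E_b$, each such $i$ contributes at least a positive constant to the sum.
\end{proof}

Let $\bar T=n^{-1}\sum_xT(x,j)$ and $F_x=T(x,j)-\bar T$. We have $\E F_x=0$, and $\E F_x^2\lesssim\log L$ by \eqref{sixth}. For $|\eps|\leq1/2$, put $E_b^\eps=(1+\eps f_b)E_b$. The density of the law of $E^\eps$ with respect to that of $E$ has second moment
\begin{equation}\label{chi}
\prod_b(1-\eps^2f_b^2)^{-1}\leq L^{C\eps^2}.
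\end{equation}
Fix a small constant $\eps_0>0$. For $|\eps|\leq\eps_0$, Cauchy--Schwarz gives $\Pp(E^\eps\notin\mathcal G)\leq L^{-1/2}$. By Lemmas \ref{linear} and \ref{count}(b), with $a$ computed from $E^\eps$,
\[\frac d{d\eps}F_{x_0}(E^\eps)\geq\frac12\sum_bE_b^\eps f_b\,a(b_0,b)-Cn^{-4/9}\sum_bE_bf_b.\]
The last term has mean $o(1)$. The first is always nonnegative, and is at least $c\log L$ when $E^\eps\in\mathcal G$. By Markov's inequality, with probability $1-o(1)$ this happens for at least half of the parameters between $0$ and $\eps$. So, for each $0<|\eps|\leq\eps_0$,
\begin{equation}\label{shift}
\Pp\Big(\frac{F_{x_0}(E^\eps)-F_{x_0}(E)}\eps\geq c\log L\Big)=1-o(1),
\end{equation}
uniformly in $\eps$ and $j$.

\medskip\noindent\emph{Proof of the lower bound in (c).}
Take $\eps=\delta/\sqrt{\log L}$ with $\delta$ a small constant. By \eqref{chi}, the laws of $E$ and $E^\eps$ are within $1/10$ in total variation. Then \eqref{shift} forces $\Pp(|F_{x_0}|\geq c\sqrt{\log L})\geq1/4$. Hence
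\[\frac1n\sum_y\E\big(T(y,j)-T(0,j)\big)_+\geq\E(-F_0)_+=\tfrac12\E|F_0|\gtrsim\sqrt{\log L}.\]
Apply \eqref{layers} with $i=0$, and then Cauchy--Schwarz.

\medskip\noindent\emph{Proof of (b).}
Choose $L$ centers $x_0$ for which the functions $f$ have disjoint supports, and take $\eps=\eps_0$. The corresponding densities are independent and have mean one. By \eqref{chi}, their average has variance at most $L^{C\eps_0^2-1}=o(1)$. The mixture of the perturbed laws is therefore within $o(1)$ of the original law in total variation.

Under each perturbed law, $\max_xF_x\geq c\log L$ with probability $1-o(1)$. This follows from \eqref{shift} and $\E F_x^2\lesssim\log L$. The same is then true under the original law. Taking $\eps=-\eps_0$ gives $\min_xF_x\leq-c\log L$ in the same way.

It remains to locate $\bar T$. Put $u=(\log L)^{3/4}$. By Markov's inequality, with probability $1-o(1)$ the fraction of sites with $|F_x|>u$ is at most $(\log L)^{-1/4}$. All other sites have height greater than $j$ at time $\bar T+u$, and height at most $j$ before time $\bar T-u$. On $\mathcal G$, the gap is $O(\log L)$ and each unit of mean load takes time between $1/2$ and $2$. It follows that $\sigma(\bar T)=j+O(u)$.

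So there is $c_2>0$ with the following property. With probability $1-o(1)$, uniformly in $j\geq L/2$, some cell of layer $j$ is already filled at mean load $j-c_2\log L$, and another is still unfilled at mean load $j+c_2\log L$. Apply the first statement with $j=\lfloor m/n+c_2\log L\rfloor$ and the second with $j=\lceil m/n-c_2\log L\rceil$. This proves (b).\qed

\section{Concluding Remarks}
Theorem \ref{thm} determines the orders of the gap and the width, but not their leading constants. We expect the stationary surface to converge to a multiple of the Gaussian free field. We also expect the ratio of the gap to $\log L$ to converge to the value that this field predicts. By Lemma \ref{linear}, the natural route to both statements is a homogenization theorem for the averaging equation.

It would also be interesting to find the true tail of the distance traveled by a ball. The exponent $9/2$ in Lemma \ref{theta} gives the fourth moment that we need, but we expect much faster decay.

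Finally, we used uniform tie-breaking in two ways. It gives every edge a fixed share of the labels in Lemma \ref{links}, and it makes the process translation invariant. Our proof does not cover the fixed, vertex-dependent tie-breaking rules also considered in \cite{BSSS13}.

\end{document}
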